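\documentclass[a4paper,11pt,fleqn]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Question}{Question}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\ringv{\mathcal{O}_v}
\newcommand\idealv{\mathcal{M}_v}
\newcommand\unitsw{\mathcal{U}_w}
\newcommand\constants{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A short construction of derivations\\ with prescribed asymptotic couple}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuhlmann and Lehéricy determined when a field $k((G))$ of generalized power series carries a
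derivation making it a differential-valued field, or an H-field, with a given H-type asymptotic
couple $(G,\psi)$. We give a short proof of their theorem, which uses only the axioms of asymptotic
couples and the basic rules for summing series. It shows that the H-type assumption can be dropped
in the differential-valued case. We then recover by a direct computation their result that every
totally ordered set is the principal differential rank of an H-field.\\

\emph{keywords:} Asymptotic couple, derivation, generalized power series, H-field, differential rank
\end{abstract}

\section*{Introduction}

The logarithmic derivative of a differential-valued field induces a map $\psi$ on the non-zero
elements of the value group $G$. The pair $(G,\psi)$ is called the asymptotic couple of the field.
Both notions are due to Rosenlicht (see \cite{Ros79} and \cite{Ros80}), and so is the problem of
finding a field with a given couple. For fields of power series, the problem takes the following
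form:

\begin{Question}\label{question}
For which fields $k$ and asymptotic couples $(G,\psi)$ is there a derivation turning $k((G))$ into a
differential-valued field, or into an H-field, with asymptotic couple $(G,\psi)$?
\end{Question}

Aschenbrenner and van den Dries constructed such derivations in \cite[Section 11]{AD05} for certain
couples with a valuation basis, and Kuhlmann and Matusinski studied in \cite{KM} when a derivation
extends from monomials to series. For couples of H-type, Question \ref{question} was settled by
Kuhlmann and Lehéricy in \cite[Theorem 5.10]{KL}: the derivation exists if and only if every
component of the valued group $(G,\psi)$ embeds into the additive group of $k$ (as an ordered group,
in the case of H-fields). They first treat the case where $G$ is a Hahn product. To reach the
general case, they extend the couple to its divisible hull, apply Hahn's embedding theorem, order
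the resulting product by means of a Baer--Krull theorem for groups, and restrict a derivation from a
larger field. The closest later work that we know of is \cite[Section 4]{AD25}, which has a concise
construction for couples of Hahn type on ordered $k$-vector spaces. It also builds the derivation
over a Hahn product. In both papers, the summability of the derivative is deduced from the H-type
condition together with an estimate on the differences $\psi(g)-\psi(h)$ (see
\cite[Proposition 2.3]{AD02}).

Our goal is a simpler proof of the full theorem of Kuhlmann and Lehéricy (Theorem \ref{mainThm}
below). We work with a single additive map $\ell:G\to k((G))$ satisfying $v\circ\ell=\psi$, and we set
\[D\Big(\sum_g a_gt^g\Big):=\sum_g a_gt^g\ell(g).\]
This brings three simplifications. First, $\ell$ is obtained by a short induction on $G$ itself, so
no larger group, couple or field has to be built. Second, summability follows from the axiom
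$\psi(g)<\psi(h)+|h|$, applied once to a difference of two exponents. Neither the estimate mentioned
above nor the H-type condition is needed, so we also answer Question \ref{question} for
differential-valued fields with an arbitrary couple. Third, the axioms of differential-valued fields
and of H-fields are read off from the factorization of a series into a monomial and a unit.

Several ingredients are borrowed. The derivation is the one of \cite{KL}, and our proof of necessity
is a shortened form of \cite[Proposition 5.9]{KL}. The plan of forcing a decreasing sequence into
the support of its first term is that of \cite[Lemmas 5.3 and 5.4]{KL} and \cite[Lemma 4.1]{AD25}.
The existence of $\ell$ is a form of Hahn's embedding theorem for valued groups (see \cite{Conrad}),
and making coherent choices along a well-ordering is a classical way to prove that theorem (compare
\cite{Ban} and \cite{HW}). We prove what we need of it.

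Section \ref{prelim} collects the definitions. Section \ref{derivations} contains the whole proof of
Theorem \ref{mainThm}. Section \ref{ranks} is independent of that proof and treats the application
for which the theorem was designed, namely the realization of prescribed differential ranks
\cite[Theorem 5.23]{KL}.

\section{Preliminaries}\label{prelim}

Let $k$ be a field, $G$ an ordered abelian group and $K:=k((G))$ the field of series
$a=\sum_{g\in G}a_gt^g$ with $a_g\in k$ and well-ordered support $\supp(a)$. The valuation
$v(a):=\min\supp(a)$, with $v(0):=\infty$, has valuation ring $\ringv$ and maximal ideal $\idealv$.
If $k$ is ordered, then a series is given the sign of its leading coefficient. In that case $\ringv$
is the convex hull of $k$, and $a>\ringv$ means that $a>0$ and $v(a)<0$.

A family $(a_i)$ in $K$ is \textbf{summable} if the union of its supports is well-ordered and each
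exponent lies in only finitely many of them. Its sum is then taken coefficientwise. Summable
families can be added termwise and regrouped. If $(a_i)$ and $(b_j)$ are summable, then so is
$(a_ib_j)$, with sum $(\sum a_i)(\sum b_j)$. These standard rules (see \cite{Neumann}) are the only
results that we use without proof in Section \ref{derivations}.

We call $(G,\psi)$ an \textbf{asymptotic couple} if $\psi:G^{\neq0}\to G$, extended by
$\psi(0):=\infty$, satisfies the following for all $g,h\in G^{\neq0}$:
\begin{enumerate}[({AC}1)]
 \item $\psi(g+h)\geq\min(\psi(g),\psi(h))$.
 \item $\psi(ng)=\psi(g)$ for every non-zero $n\in\Z$.
 \item $\psi(g)<\psi(h)+|h|$.
\end{enumerate}
We set $\Psi:=\psi(G^{\neq0})$. For $\lambda\in\Psi$, we have the groups
\[G^{\lambda}:=\{g\in G\mid\psi(g)\geq\lambda\},\qquad G_{\lambda}:=\{g\in G\mid\psi(g)>\lambda\},
\qquad B_{\lambda}:=G^{\lambda}/G_{\lambda}.\]
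The \textbf{components} $B_{\lambda}$ are non-trivial, and they are torsion-free by (AC2). The couple
is of \textbf{H-type} if $g\leq h<0$ implies $\psi(g)\leq\psi(h)$. Then $G^{\lambda}$ and
$G_{\lambda}$ are convex, so $B_{\lambda}$ is an ordered group.

Let $D$ be a derivation on $K$ with field of constants $\constants$. Then $(K,v,D)$ is a
\textbf{differential-valued field} if:
\begin{enumerate}[({DV}1)]
 \item $\ringv=\constants+\idealv$.
 \item $v(D(a))>v(D(b)/b)$ for all $a\in\ringv$ and $0\neq b\in\idealv$.
\end{enumerate}
It \textbf{has asymptotic couple} $(G,\psi)$ if $v(D(b)/b)=\psi(v(b))$ for all $b\neq0$ with
$v(b)\neq0$. When $k$ is ordered, it is an \textbf{H-field} if in addition $\ringv$ is the convex
hull of $\constants$ and $D(a)>0$ for all $a>\ringv$.

\section{Realizing an asymptotic couple}\label{derivations}

In this section $(G,\psi)$ is any asymptotic couple, not necessarily of H-type.

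\subsection{The logarithmic derivatives of the monomials}

An embedding of $B_{\lambda}$ into $(k,+)$ is the same thing as a homomorphism $G^{\lambda}\to k$
with kernel $G_{\lambda}$. We begin by extending such homomorphisms to $G$.

\begin{Lem}\label{extensionLem}
For each $\lambda\in\Psi$, let $u_{\lambda}:G^{\lambda}\to k$ be a homomorphism with kernel
$G_{\lambda}$. Then the $u_{\lambda}$ extend to homomorphisms $G\to k$ such that
$s(g):=\{\lambda\in\Psi\mid u_{\lambda}(g)\neq0\}$ is well-ordered for every $g\in G$.
\end{Lem}

\begin{proof}
We may assume $G\neq\{0\}$. Then $k$ has characteristic $0$, since the components are torsion-free.
Fix a well-ordering $\prec$ of the set $G$ and extend each $u_{\lambda}$ along it. When we reach $g$,
the map $u_{\lambda}$ is defined on the group $A$ generated by $G^{\lambda}$ and the predecessors of
$g$. If $ng\in A$ for some $n\geq1$, then $u_{\lambda}$ extends uniquely to $A+\Z g$, because $(k,+)$
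is uniquely divisible. Otherwise the sum $A+\Z g$ is direct, and we set $u_{\lambda}(g):=0$.

We show that $s(g)$ is well-ordered by induction along $\prec$. If $\lambda\in s(g)$, then we were
in the first case, so
\[ng=h+n_1g_1+\dots+n_rg_r\qquad\text{with } n\geq1,\ h\in G^{\lambda},\ n_i\in\Z,\ g_i\prec g.\]
For $\mu\in\Psi$ with $\mu<\lambda$ we have $u_{\mu}(h)=0$. Hence all elements of $s(g)$ below
$\lambda$ lie in the well-ordered set $s(g_1)\cup\dots\cup s(g_r)$, and no strictly decreasing
sequence in $s(g)$ starts at $\lambda$.
\end{proof}

In the situation of Lemma \ref{extensionLem}, set
$\ell(g):=\sum_{\lambda\in\Psi}u_{\lambda}(g)t^{\lambda}\in K$. For $g\neq0$, the coefficient
$u_{\lambda}(g)$ is zero if $\lambda<\psi(g)$ and non-zero if $\lambda=\psi(g)$. Thus:
\begin{equation}\tag{L}\label{L}
\ell:G\to K\text{ is additive, and }\ \supp(\ell(g))\subseteq\Psi\ \text{ and }\
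v(\ell(g))=\psi(g)\ \text{ for all }g\in G.
\end{equation}

\subsection{The derivation}

Let $\ell$ be any map satisfying \eqref{L}.

\begin{Lem}\label{summableLem}
For every $a\in K$, the family $(a_gt^g\ell(g))_{g\in G}$ is summable.
\end{Lem}

\begin{proof}
Otherwise there are pairwise distinct pairs $(g_n,\lambda_n)$, $n\geq0$, with $g_n\in\supp(a)$,
$\lambda_n\in\supp(\ell(g_n))$ and $g_0+\lambda_0\geq g_1+\lambda_1\geq\cdots$. As $\supp(a)$ is
well-ordered, we can pass to a subsequence with $g_0\leq g_1\leq\cdots$. Then
$\lambda_0>\lambda_1>\cdots$, since the pairs are distinct. If $g_n\neq g_0$, then (AC3), applied to
$\lambda_0\in\Psi$ and $g_n-g_0>0$, gives
\[\lambda_n\ \leq\ \lambda_0-(g_n-g_0)\ <\ \psi(g_n-g_0)\ =\ v\big(\ell(g_n)-\ell(g_0)\big),\]
so $\ell(g_n)$ and $\ell(g_0)$ have the same coefficient at $\lambda_n$. Therefore every $\lambda_n$
lies in the well-ordered set $\supp(\ell(g_0))$, a contradiction.
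\end{proof}

\begin{Prop}\label{derivationProp}
The map $D(a):=\sum_{g\in G}a_gt^g\ell(g)$ is a derivation with field of constants $k$, and
$(K,v,D)$ is a differential-valued field with asymptotic couple $(G,\psi)$. If $k$ is ordered and
$\ell(g)>0$ for all $g<0$, then it is an H-field.
\end{Prop}

\begin{proof}
The map $D$ is additive and vanishes on $k$. By Lemma \ref{summableLem} and the rules for summable
families,
\[D(a)b+aD(b)=\sum_{g,h}a_gb_ht^{g+h}\big(\ell(g)+\ell(h)\big)
=\sum_{g,h}a_gb_ht^{g+h}\ell(g+h)=D(ab).\]
If $a\in\ringv$, then every exponent of $D(a)$ is at least $g+\psi(g)$ for some $g>0$. By (AC3),
\begin{equation}\label{small}
v(D(a))>\lambda\qquad\text{for all }a\in\ringv\text{ and }\lambda\in\Psi.
\end{equation}
Now let $b\neq0$ with $g:=v(b)\neq0$, and write $b=t^ga$ with $v(a)=0$. Then
$D(b)/b=\ell(g)+D(a)/a$, and $v(D(a)/a)>\psi(g)=v(\ell(g))$ by \eqref{small}. Hence
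\begin{equation}\label{leading}
D(b)/b\ \text{ and }\ \ell(v(b))\ \text{ have the same leading term.}
\end{equation}
In particular $v(D(b)/b)=\psi(v(b))$, so \eqref{small} gives (DV2). Moreover, non-zero constants
have valuation $0$. If $c\in\constants$, then $c-c_0$ is a constant with no term in $t^0$, so
$c=c_0$. Thus $\constants=k$, which gives (DV1). Finally, under the last assumption, $b>\ringv$
implies $\ell(v(b))>0$, and so $D(b)>0$ by \eqref{leading}.
\end{proof}

\subsection{The criterion}

We can now answer Question \ref{question}. For couples of H-type, the following statement is
\cite[Theorem 5.10]{KL}.

\begin{Thm}\label{mainThm}
Let $k$ be a field, $(G,\psi)$ an asymptotic couple and $K:=k((G))$.
\begin{enumerate}[(i)]
 \item Some derivation $D$ makes $(K,v,D)$ a differential-valued field with asymptotic couple
 $(G,\psi)$ if and only if every $B_{\lambda}$ embeds into $(k,+)$.
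 \item Let $k$ be ordered and $(G,\psi)$ of H-type. Some derivation $D$ makes $(K,v,D)$ an H-field
 with asymptotic couple $(G,\psi)$ if and only if every $B_{\lambda}$ embeds into $(k,+,\leq)$.
\end{enumerate}
In both cases, $D$ can be chosen with field of constants $k$ and of the form
\begin{equation}\tag{\dag}\label{formula}
D(a)=\sum_{g\in G}\sum_{\lambda\in\Psi}a_gu_{\lambda}(g)t^{g+\lambda},
\end{equation}
where each $u_{\lambda}:G\to k$ is a homomorphism inducing an embedding of $B_{\lambda}$.
\end{Thm}

\begin{proof}
Given the embeddings, apply Lemma \ref{extensionLem} and Proposition \ref{derivationProp}. In case
(ii), first multiply the embeddings by $-1$. Then for $g<0$ the leading coefficient
$u_{\psi(g)}(g)$ of $\ell(g)$ is positive, as required.

Conversely, suppose that $D$ is given. The map $g\mapsto D(t^g)/t^g$ is additive, and its value at
$g$ has valuation $\psi(g)$. Taking the coefficient of $t^{\lambda}$ therefore gives a homomorphism
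$u_{\lambda}:G^{\lambda}\to k$ with kernel $G_{\lambda}$. In case (ii), if $g<0$ and
$\psi(g)=\lambda$, then $t^g>\ringv$, so $D(t^g)/t^g>0$ and $u_{\lambda}(g)>0$. Hence $-u_{\lambda}$
induces an embedding of ordered groups.
\end{proof}

\begin{Rem}
\begin{enumerate}[(i)]
 \item In \cite{KL}, formula \eqref{formula} is written with $u_{\lambda}(g_{\lambda})$, where
 $g\mapsto(g_{\lambda})_{\lambda}$ is a Hahn embedding of $(G,\psi)$ into the product of the groups
 $\Q\otimes B_{\lambda}$. This is the same formula. Indeed, the extensions in Lemma
 \ref{extensionLem} take their values in $\Q u_{\lambda}(G^{\lambda})\cong\Q\otimes B_{\lambda}$, so
 they are the coordinates of a Hahn embedding. Conversely, for any Hahn embedding and any embeddings
 $u_{\lambda}$ of the $\Q\otimes B_{\lambda}$ into $k$, the map
 $g\mapsto\sum_{\lambda}u_{\lambda}(g_{\lambda})t^{\lambda}$ satisfies \eqref{L}. So Proposition
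 \ref{derivationProp} covers all the choices allowed in \cite{KL}.
 \item The components embed into any field of characteristic $0$ whose dimension over $\Q$ is large
 enough. Hence every asymptotic couple is the couple of a differential-valued field.
\end{enumerate}
\end{Rem}

\section{Prescribing the differential ranks}\label{ranks}

We first recall the definitions from \cite{KL}. Let $\theta:G^{\neq0}\to G$ be a map. A convex
subgroup $H$ of $G$ is \textbf{$\theta$-compatible} if $g\in H\Leftrightarrow\theta(g)\in H$ for all
$g\neq0$. It is \textbf{$\theta$-principal} if it is non-trivial and is the smallest
$\theta$-compatible convex subgroup containing some given element of $G$. Let $\mathcal{P}(\theta)$
be the set of $\theta$-principal subgroups, ordered by inclusion.

For a differential-valued field with asymptotic couple $(G,\psi)$, the \textbf{principal
differential rank} is the order type of $\mathcal{P}(\psi)$. (In \cite{KL} it is phrased in terms of
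the coarsenings $w$ of $v$ whose unit group $\unitsw$ satisfies
$a\in\unitsw\Leftrightarrow D(a)/a\in\unitsw$ whenever $v(a)\neq0$. This is the same thing, because
$\unitsw=v^{-1}(H)$ for the convex subgroup $H$ corresponding to $w$.) The \textbf{principal unfolded
differential rank} is the order type of $\bigcup_{g\neq0}\mathcal{P}(\psi-\psi(g))$. An H-type
couple, or the derivation of an H-field with that couple, is of \textbf{Hardy type} if
$\psi(g)=\psi(h)$ implies that $g$ and $h$ are archimedean-equivalent.

As in \cite[Section 5.4]{KL}, we use a shift on a chain of blocks, followed by a translation. We
compute the ranks by hand, which avoids the theory of cut points developed there.

Let $Q$ be a totally ordered set, and let $G$ be the free abelian group on symbols $e_{q,n}$ with
$q\in Q$ and $n\in\N_0$. We say that $e_{q,n}$ dominates $e_{r,m}$ if $q>r$, or if $q=r$ and $n<m$.
Order $G$ by giving each $g\neq0$ the sign of the coefficient of its dominant symbol. If this symbol
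is $e_{q,n}$, we call $q$ the \textbf{level} of $g$ and set $\sigma(g):=-e_{q,n+1}$. The elements of
level at most $q$ form, together with $0$, a convex subgroup $H_q$. The map $q\mapsto H_q$ is
strictly increasing.

\begin{Lem}\label{rankLem}
We have $\mathcal{P}(\sigma)=\{H_q\mid q\in Q\}$. If $c\neq0$ has level $p$, then
$\mathcal{P}(\sigma+c)=\{H_q\mid q\geq p\}$.
\end{Lem}

\begin{proof}
The groups $\{0\}$ and $H_q$ are $\sigma$-compatible, since $\sigma(g)$ is non-zero and has the same
level as $g$. A $\sigma$-compatible convex subgroup containing an element of level $q$ contains some
$e_{q,n}$, hence $e_{q,n-1},\dots,e_{q,0}$, hence $H_q$. This proves the first claim.

Now let $H$ be a non-trivial convex subgroup and take $0\neq g\in H$. Since $|\sigma(g)|<|g|$, we
have $\sigma(g)\in H$, so compatibility with $\sigma+c$ forces $c\in H$. Once $c\in H$,
compatibility with $\sigma+c$ and with $\sigma$ are the same condition. The smallest
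$(\sigma+c)$-compatible convex subgroup containing an element of level $q$ is therefore
$H_{\max(p,q)}$, and the smallest one containing $0$ is $\{0\}$ or $H_p$.
\end{proof}

\begin{Thm}[{\cite[Theorem 5.23]{KL}}]
Let $Q$ be a totally ordered set, and let $P=Q$ or $P=\{q\in Q\mid q\geq p\}$ for some $p\in Q$.
For $G$ as above, $\R((G))$ has a derivation of Hardy type making it an H-field with principal
differential rank $P$ and principal unfolded differential rank $Q$.
\end{Thm}

\begin{proof}
Set $\psi:=\sigma$ in the first case and $\psi:=\sigma+e_{p,0}$ in the second. The value $\psi(g)$
is a strictly decreasing function of the archimedean class of $g$, and
$\sigma(g)<0<\sigma(h)+|h|$ for all $g,h\neq0$. Hence $(G,\psi)$ is an asymptotic couple of Hardy
type. Its components are copies of $\Z$, so Theorem \ref{mainThm} makes $\R((G))$ an H-field with
this couple. By Lemma \ref{rankLem}, $\mathcal{P}(\psi)$ is isomorphic to $P$. If $g$ has level $r$,
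then $\psi-\psi(g)=\sigma-\sigma(g)$ and $-\sigma(g)$ has level $r$, so
$\mathcal{P}(\psi-\psi(g))=\{H_q\mid q\geq r\}$. The union of these sets is $\{H_q\mid q\in Q\}$,
which is isomorphic to $Q$.
\end{proof}

\end{document}
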